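\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}[1]{\mathbb{S}^{#1}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rank}{\operatorname{rank}}

\title[A superlinear gap above the Fisher bound]{A Superlinear Gap above the Fisher Bound\\ for Spherical Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every fixed odd strength $t\ge9$, the size of an equal-weight spherical $t$-design in $\R^d$ exceeds the Delsarte--Goethals--Seidel bound by at least
\[
 d^{(t+3)/8-o(1)}\qquad(d\to\infty).
\]
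At the even strengths $8$ and $10$ the excess is at least $d^{3/2-o(1)}$ and $d^{2-o(1)}$, respectively. No superlinear gap exists at strength five, where the Kerdock designs have excess $d$.

In a design of small excess, every inner product lies near a zero of the reproducing kernel. Dirichlet's theorem rescales these zeros to near-integers, so the Gram matrix can be rounded to an integer matrix. A determinant argument shows that a large submatrix of the rounding error has low rank. The Gale dual of the design supplies a test matrix which shows that it does not.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent\textbf{Main result and scope.}
A \emph{spherical $t$-design} is a finite nonempty set $X\subset\Sph{d-1}$ on which every polynomial of degree at most $t$ has the same average as on the sphere. Delsarte, Goethals and Seidel \cite{DGS} proved the Fisher-type bound $|X|\ge F_t(d)$, where
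\[
 F_{2k}(d)=\binom{d+k-1}{k}+\binom{d+k-2}{k-1},
 \qquad
 F_{2k+1}(d)=2\binom{d+k-1}{k}.
\]
We call $|X|-F_t(d)$ the \emph{excess} of $X$. Designs of excess zero are \emph{tight}. By the theorem of Bannai and Damerell \cite{BD1,BD2}, a tight design with $d\ge3$ and $t\ge8$ must have $(t,d)=(11,24)$.

How large must the excess then be? Recent work treats its smallest positive values. Singh and Parmar \cite{SP} exclude excess one for $2k$-designs with $d\ge3$ and $k\ge2$ whenever $k\le3$ or $d\le k+1$. Glazyrin and Nozaki \cite{GN} exclude it for $2\le k\le12$, and for each $k\ge2$ in all large dimensions. For fixed $t$ these results raise the Fisher bound by a bounded amount. We raise it by a power of $d$ whose exponent, at odd strength, grows linearly with $t$.

\begin{theorem}\label{thm:main}
Let $t\ge9$ be odd, or let $t\in\{8,10\}$. Put $k=\lfloor t/2\rfloor$ and $r=\lfloor k/2\rfloor$. There is a constant $\gamma_t>0$ such that every spherical $t$-design $X\subset\Sph{d-1}$ with $d\ge3$ and $(t,d)\ne(11,24)$ satisfies
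\begin{equation}\label{eq:main}
 |X|\ \ge\ F_t(d)+\gamma_t\,\frac{d^{(k-r+1)/2}}{(\log d)^{(r-1)/2}} .
\end{equation}
\end{theorem}

The exponent of $d$ is at least $(t+3)/8$. Its first values are as follows.
\[
\begin{array}{c|ccccc}
 t & 8,\ 9 & 10,\ 11,\ 13 & 15,\ 17 & 19,\ 21 & 23,\ 25\\ \hline
 (k-r+1)/2 & 3/2 & 2 & 5/2 & 3 & 7/2
\end{array}
\]

Some restriction on $t$ is necessary, even if tight designs are set aside. When $d$ is a power of $4$, a complete set of real mutually unbiased bases gives a $5$-design with $d(d+2)=F_5(d)+d$ points \cite{CCKS}. We do not claim that the exponent in \eqref{eq:main} is optimal. The method does not give a superlinear gap for $t=6$, $t=7$ or even $t\ge12$; Section~\ref{sec:further} explains where it stops.

\medskip
\noindent\textbf{How Theorem~\ref{thm:main} is proved.}
The inner products of a tight design take only $k$ values other than $\pm1$, and the classical proofs exploit the integrality of associated multiplicities and eigenvalues. Once the excess is at least two, the inner products are no longer forced into a finite set. We recover integrality in three steps.

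First, the inner products still lie close to the $k$ zeros of a kernel polynomial. We rescale so that all these zeros lie within about $(d\log d)^{-1/2}$ of integers. At odd strength the zeros are symmetric about the origin. This halves the number of simultaneous approximations required, and it is the source of the growing exponent.

Second, we round the rescaled Gram matrix to an integer matrix. A nonsingular integer matrix has determinant at least one in absolute value. From this we deduce that, on a large submatrix, the rounding error has rank $O(d\log d)$.

Third, the rounding error correlates with an explicit matrix of small operator norm, built from the Gale vectors of the design. No matrix of such low rank can do so.

\medskip
\noindent\textbf{Organisation of the paper.}
Section~\ref{sec:notation} fixes notation and locates the zeros of the kernel. Section~\ref{sec:gale} reduces odd strength to the antipodal case and records the Gale coupling. Section~\ref{sec:rounding} proves the rounding lemma. Section~\ref{sec:criterion} turns any good approximation of the zeros into a lower bound for the excess. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and Section~\ref{sec:further} lists open problems.

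\medskip
\noindent\textbf{Related work.}
The Gale coupling in Lemma~\ref{lem:gale} is taken from Singh and Parmar \cite{SP}. Glazyrin and Nozaki \cite{GN} obtain the same duality from Mimura's argument \cite{Mimura} and use it in semidefinite programmes for individual parameters. Lemma~\ref{lem:antipodal} follows the antipodality argument of Cheng and Yu \cite{CY}, who treat excess at most $k+1$; we use Macaulay's theorem in its full range. Extracting an integer matrix from the distances of a large point set goes back to Larman, Rogers and Seidel \cite{LRS}; see also Nozaki \cite{Nozaki}. Those results need an exact few-distance set. Forcing an integer determinant to vanish by an analytic estimate is the principle behind the determinant method of Bombieri and Pila \cite{BP}.

Linear programming improves the Fisher bound when the strength is large in relation to the dimension \cite{Yudin,Salmon}. For odd strength it also gives strong bounds on designs of odd cardinality \cite{BDN}. For upper bounds at fixed strength see Dillon \cite{Dillon}.

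\section{Notation, definitions and standing conventions}\label{sec:notation}

Throughout, $k\ge4$ is fixed, $t\in\{2k,2k+1\}$, and $d$ is sufficiently large. Constants implied by $O(\cdot)$, $\gtrsim$ and $\asymp$ depend only on $k$. For polynomials of bounded degree, these symbols refer to the coefficients.

\subsection{Zonal polynomials}
Let $h_j$ be the dimension of the space of spherical harmonics of degree $j$, so that $h_j=(1+O(1/d))\,d^j/j!$. Let $Q_j$ be the Gegenbauer polynomial of degree $j$ for $\Sph{d-1}$, with $Q_j(1)=1$. We work with the rescaled quantities
\[
 s_{xy}=\sqrt d\;x\cdot y,\qquad g_j(s)=\sqrt{h_j}\,Q_j\bigl(s/\sqrt d\bigr).
\]
The polynomial $g_j$ has parity $(-1)^j$. For an orthonormal basis $(\phi_{j,\nu})_\nu$ of the harmonics of degree $j$, the addition formula gives
\begin{equation}\label{eq:addition}
 g_j(s_{xy})=h_j^{-1/2}\sum_\nu\phi_{j,\nu}(x)\phi_{j,\nu}(y),
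 \qquad g_j(\sqrt d)=\sqrt{h_j}.
\end{equation}

The $g_j$ are the orthonormal polynomials for the distribution of $s_{xy}$ when $y$ is uniform on the sphere. Each moment of this distribution differs from the corresponding Gaussian moment by $O(1/d)$. The Gram--Schmidt process therefore gives
\begin{equation}\label{eq:hermite}
 g_j=H_j+O(1/d)\qquad(0\le j\le k),
\end{equation}
where $H_j$ is the orthonormal Hermite polynomial for the standard Gaussian measure. Recall that $H_k'=\sqrt k\,H_{k-1}$ and that the zeros of $H_k$ are real and simple.

\subsection{The kernel and its zeros}
Put
\[
 \JJ=\begin{cases}\{0,1,\dots,k\},&t=2k,\\ \{0\le j\le k:\ j\equiv k\bmod2\},&t=2k+1,\end{cases}
\]
and
\[
 D=\sum_{j\in\JJ}h_j,\qquad
 \kappa=D^{-1/2}\sum_{j\in\JJ}\sqrt{h_j}\,g_j .
\]
Thus $D\asymp d^k$, and $F_t(d)$ equals $D$ for even $t$ and $2D$ for odd $t$. The function $\sqrt D\,\kappa(s_{xy})$ is the reproducing kernel of the sum of the harmonic spaces with degrees in $\JJ$.

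\begin{lemma}[Zeros of the kernel]\label{lem:zeros}
We have $\kappa=H_k+O(d^{-1/2})$. The zeros $\alpha_1<\dots<\alpha_k$ of $\kappa$ are real and converge to those of $H_k$. There are real numbers $\beta_i$, with $\beta_{k+1-i}=-\beta_i$, such that
\[
 \alpha_i=\beta_i\quad(t\text{ odd}),\qquad
 \alpha_i+d^{-1/2}=\beta_i+O(d^{-3/2})\quad(t\text{ even}).
\]
\end{lemma}

\begin{proof}
The first two assertions follow from \eqref{eq:hermite} and the size of $h_j$. For odd $t$ the polynomial $\kappa$ has parity $(-1)^k$, so its zeros are symmetric.

For even $t$, write $\kappa=\kappa_++\kappa_-$, where $\kappa_+$ has parity $(-1)^k$ and $\kappa_-$ has the opposite parity. Then
\[
 \kappa_+=H_k+O(1/d),\qquad \kappa_-=\sqrt{k/d}\,H_{k-1}+O(d^{-3/2}).
\]
The part of $\kappa(s-d^{-1/2})$ of parity $(-1)^{k-1}$ is
\[
 \kappa_--d^{-1/2}\kappa_+'+O(d^{-3/2})=O(d^{-3/2}).
\]
Take the $\beta_i$ to be the zeros of the part of parity $(-1)^k$. This part tends to $H_k$, so its zeros are real, simple and uniformly separated. Adding the other part moves them by $O(d^{-3/2})$.
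\end{proof}

\subsection{Matrices and symbols}
We write $\|\cdot\|_{\op}$ and $\|\cdot\|_{\mathrm F}$ for the operator and Frobenius norms, and $\circ$ for the entrywise product. For matrices indexed by an $n$-point set, put
\[
 \langle A,B\rangle=\frac1{n^2}\sum_{x\ne y}A_{xy}B_{xy}.
\]
Diagonal entries play no part in this pairing. Inside it, a polynomial $f$ stands for the matrix $(f(s_{xy}))$. The recurring symbols are listed in Table~\ref{tab:symbols}.

\begin{table}[htbp]
\caption{Table of symbols.}\label{tab:symbols}
\footnotesize
\begin{tabular}{@{}ll@{}}
\toprule
Symbol & Meaning\\
\midrule
$s_{xy}$, $g_j$ & rescaled inner product and zonal polynomials\\
$\kappa$, $\alpha_i$, $D$ & rescaled kernel, its zeros, dimension of the kernel space\\
$Y$, $n$, $c=n-D$ & reduced design, its size, its corank (Section~\ref{sec:gale})\\
$U$ & Gram matrix of the Gale vectors (Lemma~\ref{lem:gale})\\
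$a$, $b$, $z_i$, $\eta$ & scale, shift, integers and error in $|a\alpha_i+b-z_i|\le\eta$\\
$Z$, $E$, $T$ & rounded matrix, rounding error, test matrix (Section~\ref{sec:criterion})\\
\bottomrule
\end{tabular}
\end{table}

\section{Antipodality and the Gale coupling}\label{sec:gale}

We use two results on finite subsets $\Gamma$ of complex projective space. Let $\varphi(j)$ be the dimension of the space of forms of degree $j$ restricted to $\Gamma$. Put $\Delta_j=\varphi(j)-\varphi(j-1)$, with $\varphi(-1)=0$. The set $\Gamma$ is \emph{Cayley--Bacharach in degree $q$} if every form of degree $q$ that vanishes at all but one of its points vanishes on $\Gamma$.

\begin{fact}\label{fact:hilbert}
\textup{(a) \cite[Theorem~4.9]{ACV}} If $\Gamma$ is Cayley--Bacharach in degree $q$ and $0\le j\le q+1$, then
\[
 \Delta_0+\dots+\Delta_j\le\Delta_{q+1-j}+\dots+\Delta_{q+1}.
\]
\textup{(b)} For $j\ge1$ one has $\Delta_{j+1}\le C_j\Delta_j^{(j+1)/j}$, where $C_j$ depends only on $j$.
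\end{fact}

Part (b) is a weak form of Macaulay's theorem \cite[Theorem~4.2.10]{BH}, applied to the Artinian reduction of $\Gamma$. Indeed, if $\binom vj\le\Delta_j<\binom{v+1}j$ with $v\ge j$, that theorem gives $\Delta_{j+1}\le\binom{v+2}{j+1}$, while $v\le j\Delta_j^{1/j}$.

\begin{lemma}[Antipodality]\label{lem:antipodal}
If a $(2k+1)$-design $X$ of excess $e$ is not antipodal, then $e\gtrsim\sqrt D$.
\end{lemma}

\begin{proof}
Let $\Gamma=\{x\in X:-x\notin X\}$. Its points are distinct in projective space. Since antipodal pairs cancel, every form of degree $2k+1$ sums to zero over $\Gamma$. Hence $\Gamma$ is Cayley--Bacharach in degree $2k+1$. Moreover, the restrictions of forms of degrees $k$ and $k+1$ are orthogonal in $\R^\Gamma$, so
\[
 \varphi(k)+\varphi(k+1)\le|\Gamma|.
\]

The forms of degree $k$ constitute a space of dimension $D$. Give it the $L^2$ inner product of the sphere. The quadratic form $f\mapsto\sum_{x\in\Gamma}f(x)^2$ has rank $\varphi(k)$ and trace $D|\Gamma|$. Its eigenvalues are at most $|X|=2D+e$, because $X$ is a design. Thus $D|\Gamma|\le(2D+e)\varphi(k)$, and
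\[
 \Delta_{k+1}\le|\Gamma|-2\varphi(k)\le\frac eD\,\varphi(k).
\]

Iterating Fact~\ref{fact:hilbert}(b) gives $\Delta_j=O(\Delta_{k+1}^2)$ for $k+2\le j\le2k+2$. By Fact~\ref{fact:hilbert}(a),
\[
 \varphi(k)\le\Delta_{k+2}+\dots+\Delta_{2k+2}=O\bigl(e^2\varphi(k)^2/D^2\bigr).
\]
As $1\le\varphi(k)\le D$, this gives $e^2\gtrsim D$.
\end{proof}

For even $t$ and a $t$-design $X$, put $Y=X$. For odd $t$ and an antipodal $t$-design $X$, let $Y$ contain one point from each antipodal pair. We call $Y$ a \emph{reduced design}, and write
\[
 n=|Y|,\qquad c=n-D.
\]
The \emph{corank} $c$ is the excess of $X$ when $t$ is even, and half the excess when $t$ is odd. Averaging over $Y$ is exact for all polynomials of degree at most $2k$ in the first case, and for the even ones in the second.

Let $G_j=(g_j(s_{xy}))_{x,y\in Y}$. By \eqref{eq:addition} and exactness, $G_j$ is $n/\sqrt{h_j}$ times an orthogonal projection, so
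\begin{equation}\label{eq:Gnorm}
 \|G_j\|_{\op}=n/\sqrt{h_j}\qquad(0\le j\le k).
\end{equation}

\begin{lemma}[Gale coupling]\label{lem:gale}
Suppose $c\ge1$. There is a Gram matrix $U$ of unit vectors, indexed by $Y$, with the following properties.
\begin{enumerate}
\item[(a)] For $x\ne y$ one has $\kappa(s_{xy})=-cU_{xy}/\sqrt D$. In particular $|\kappa(s_{xy})|\le c/\sqrt D$.
\item[(b)] For each $x\in Y$ one has $\sum_{y\ne x}\kappa(s_{xy})^2=c$.
\item[(c)] For each $x\in Y$ and each $q\in\operatorname{span}\{g_j:j\in\JJ\}$,
\[
 \sum_{y\ne x}\kappa(s_{xy})q(s_{xy})=\frac c{\sqrt D}\,q(\sqrt d).
\]
\item[(d)] For $0\le j\le k$ one has $\|U\circ G_j\|_{\op}\le n/\sqrt{h_j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By exactness, the matrix $P=(\sqrt D\,\kappa(s_{xy})/n)$ is the orthogonal projection of $\R^Y$ onto the restrictions of the harmonics with degrees in $\JJ$. Its diagonal entries equal $D/n$. Hence $U=(n/c)(I-P)$ is positive semidefinite with unit diagonal, and it is the Gram matrix of unit vectors $u_x$. This gives (a).

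Part (b) is the diagonal of the identity $P^2=P$. For (c), the function $y\mapsto q(s_{xy})$ lies in the range of $P$. So $\sum_yU_{xy}q(s_{xy})=0$, and we separate the term $y=x$.

For (d), the map $V:e_x\mapsto e_x\otimes u_x$ is an isometry, and $U\circ G_j=V^T(G_j\otimes I)V$. Now use \eqref{eq:Gnorm}.
\end{proof}

\section{Integer matrices close to low rank}\label{sec:rounding}

The next lemma does not involve designs. It allows individual errors of constant size, as long as every row and column has small total error. This matters because the Gale vectors may form clusters, in which case the error is concentrated on very few entries.

\begin{lemma}[Rounding lemma]\label{lem:rounding}
Fix $L\ge1$, let $d$ be large in terms of $L$, and put $m=\lceil6(L+2)\,d\log d\rceil$. Let $Z$ be an integer matrix with entries of absolute value at most $d^L$. Let $A$ be a real matrix of the same shape and of rank at most $d+1$, and let $w>0$. Suppose that $E=A-Z$ satisfies:
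\begin{enumerate}
\item[(i)] every entry of $E$ has absolute value at most $1/5$;
\item[(ii)] every row and every column of $E$ has sum of squares at most $w/(25m)$.
\end{enumerate}
Then one can delete at most $w$ rows and at most $w$ columns of $Z$ so that the remaining matrix has rank less than $m$.
\end{lemma}

\begin{proof}
We grow a set $I$ of rows and a set $J$ of columns, starting from empty sets and keeping
\begin{equation}\label{eq:greedy}
 |I|=|J|,\qquad \det Z_{IJ}\ne0,\qquad \|E_{IJ}\|_{\mathrm F}^2\le\frac{3|I|}{25}.
\end{equation}
Suppose $|I|<m$. Call a row $x$ \emph{good} if $\sum_{y\in J}E_{xy}^2\le1/25$. Call a column $y$ \emph{good} if $\sum_{x\in I}E_{xy}^2\le1/25$. By (ii), the columns in $J$ have total sum of squares at most $w/25$, so at most $w$ rows fail to be good. The same holds for columns.

Consider the Schur complement
\[
 S_{xy}=Z_{xy}-Z_{xJ}Z_{IJ}^{-1}Z_{Iy}.
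\]
If it vanishes for all good $x$ and good $y$, then $Z$ has rank at most $|I|<m$ on the good rows and columns, and we are done. Otherwise choose good $x$ and $y$ with $S_{xy}\ne0$. Necessarily $x\notin I$ and $y\notin J$. Adjoining them multiplies the determinant by $S_{xy}$. By goodness and (i), it increases $\|E_{IJ}\|_{\mathrm F}^2$ by at most $3/25$. So \eqref{eq:greedy} is preserved.

It remains to show that the process cannot reach $|I|=m$. Suppose it does. For large $d$ we have $2(d+1)\le m\le d^2$. Put $m'=m-d-1\ge m/2$, and write $\sigma_1\ge\sigma_2\ge\cdots$ for singular values. The first $d+1$ singular values of $Z_{IJ}$ are at most $md^L\le d^{L+2}$. Since $\rank A_{IJ}\le d+1$, Weyl's inequality gives
\[
 \sigma_{d+1+i}(Z_{IJ})\le\sigma_i(E_{IJ})\qquad(1\le i\le m').
\]
By \eqref{eq:greedy} and the inequality of arithmetic and geometric means, the product of these $m'$ numbers is at most $(6/25)^{m'/2}\le2^{-m/2}$. Therefore
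\[
 |\det Z_{IJ}|\le d^{(L+2)(d+1)}\,2^{-m/2}\le e^{m/3}\,2^{-m/2}<1 .
\]
This is impossible for a nonzero integer.
\end{proof}

\section{A Diophantine criterion for large corank}\label{sec:criterion}

\begin{proposition}\label{prop:criterion}
There is $\lambda\in(0,1/2)$, depending only on $k$, such that the following holds for all large $d$ with
\[
 \eta=\lambda\,(d\log d)^{-1/2}.
\]
Suppose that real numbers $a,b$ and integers $z_1,\dots,z_k$ satisfy
\begin{equation}\label{eq:approx}
 1\le a\le d^k,\qquad |b|\le a,\qquad |a\alpha_i+b-z_i|\le\eta\quad(1\le i\le k),
\end{equation}
with $b=0$ if $t$ is odd. Then every reduced design of corank $c\ge1$ satisfies
\begin{equation}\label{eq:criterion}
 c>\min\left\{\frac{\lambda\sqrt D}{a},\ \frac{\eta^2D}{a^2},\ \frac{\lambda\,d^{k-2}}{\log d}\right\}.
\end{equation}
\end{proposition}

The proof occupies the rest of this section. We take $\lambda$ small in terms of $k$, and then $d$ large in terms of $k$ and $\lambda$. Implied constants do not depend on $\lambda$.

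\medskip
\noindent\textbf{Standing assumption for Section~\ref{sec:criterion}.}
The reduced design $Y$ has corank $c\ge1$, and \eqref{eq:criterion} fails. Put $\delta=\sqrt{c/n}$. Then $n\asymp d^k$ and
\begin{equation}\label{eq:small}
 \frac{ac}{\sqrt D}\le\lambda,\qquad a\delta\le\eta,\qquad \langle\kappa,\kappa\rangle=\delta^2 ,
\end{equation}
the last by Lemma~\ref{lem:gale}(b).

\subsection{The rounding error}
For distinct $x,y\in Y$, write $s=s_{xy}$, and let $\alpha=\alpha_i$ be a zero of $\kappa$ nearest to $s$. Define
\[
 Z_{xy}=z_i .
\]
The zeros of $\kappa$ are bounded and uniformly separated, and its leading coefficient is $\asymp1$. Lemma~\ref{lem:gale}(a) and \eqref{eq:small} therefore give
\[
 |s-\alpha|=O(|\kappa(s)|)=O(\lambda).
\]
In particular all off-diagonal $s_{xy}$ are bounded. Also $\kappa'=\sqrt k\,g_{k-1}+O(d^{-1/2})$, and $H_{k-1}$ does not vanish at any zero of $H_k$. Hence
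\begin{equation}\label{eq:local}
 |g_{k-1}(s)|\asymp1,\qquad
 \kappa(s)=(1+O(\lambda))\sqrt k\,(s-\alpha)\,g_{k-1}(s).
\end{equation}

Let $p$ be the polynomial of degree less than $k$ with
\[
 p(\alpha_i)=a\alpha_i+b-z_i\qquad(1\le i\le k).
\]
Its coefficients are $O(\eta)$. Split it as
\[
 p=\ell+p_*,\qquad \deg\ell\le1,\qquad p_*=\sum_{j=2}^{k-1}\rho_jg_j,
\]
and put $\rho=(\sum_j\rho_j^2)^{1/2}=O(\eta)$. If $t$ is odd, then $b=0$ and $\eta<1/2$ force $z_{k+1-i}=-z_i$. In that case $p$ and $p_*$ are odd polynomials.

The matrix $A_{xy}=as_{xy}+b-\ell(s_{xy})$ has rank at most $d+1$. For $x\ne y$ put $E_{xy}=A_{xy}-Z_{xy}$. Since $z_i=a\alpha+b-p(\alpha)$, we have
\begin{equation}\label{eq:split}
 E_{xy}=p_*(s)+R_{xy},
\end{equation}
where
\[
 R_{xy}=a(s-\alpha)-\bigl(p(s)-p(\alpha)\bigr)=(a+O(\eta))(s-\alpha).
\]
By \eqref{eq:local},
\begin{equation}\label{eq:R}
 R_{xy}=O(a|\kappa(s)|),\qquad
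 R_{xy}\,\kappa(s)\,g_{k-1}(s)=(1+O(\lambda))\frac a{\sqrt k}\,\kappa(s)^2 .
\end{equation}

Put $\sigma=\rho+a\delta$. Then $0<\sigma=O(\eta)$. Lemma~\ref{lem:gale}(a),(b) and \eqref{eq:small} give
\begin{equation}\label{eq:E}
 |E_{xy}|=O(\lambda)\quad(x\ne y),\qquad
 \sum_{y\ne x}E_{xy}^2=O(n\sigma^2)\quad(x\in Y).
\end{equation}
The matrix $E$ is symmetric, so the second bound holds for columns too.

\subsection{The test matrix}

\begin{lemma}\label{lem:test}
There is a symmetric matrix $T$, indexed by $Y$ and with zero diagonal, such that
\begin{enumerate}
\item[(a)] $\sum_yT_{xy}^2=O(n)$ for every $x$;
\item[(b)] $\langle E,T\rangle\ge\sigma/2$;
\item[(c)] $\|T\|_{\op}=O\bigl(n/d+n\sqrt c\;d^{-(k-1)/2}\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define matrices with zero diagonal and off-diagonal entries
\[
 T^{(1)}_{xy}=\frac{p_*(s_{xy})}\rho,\qquad
 T^{(2)}_{xy}=\frac{\kappa(s_{xy})\,g_{k-1}(s_{xy})}\delta,
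\]
with $T^{(1)}=0$ if $\rho=0$. Both satisfy (a), because the $s_{xy}$ are bounded and Lemma~\ref{lem:gale}(b) holds.

\emph{Operator norms.} Deleting the diagonal of a matrix at most doubles its operator norm. Only degrees $j\ge2$ occur in $p_*$, so \eqref{eq:Gnorm} gives $\|T^{(1)}\|_{\op}=O(n/d)$. By Lemma~\ref{lem:gale}(a), $T^{(2)}$ is the off-diagonal part of
\[
 -\frac c{\delta\sqrt D}\;U\circ G_{k-1}.
\]
The scalar is $O(\sqrt c)$. Lemma~\ref{lem:gale}(d) shows that $T^{(2)}$ satisfies (c).

\emph{Pairing with $T^{(1)}$.} The polynomial $p_*^2$ has degree less than $2k$, and it is even when $t$ is odd. So exactness gives $\sum_{y\in Y}p_*(s_{xy})^2=n\rho^2$. The term $y=x$ is $O(\rho^2d^{k-1})=O(n\rho^2/d)$. Thus
\[
 \langle p_*,T^{(1)}\rangle=(1-O(1/d))\rho .
\]
By Cauchy--Schwarz and \eqref{eq:R}, $\langle R,T^{(1)}\rangle=O(a\delta)$. Hence
\begin{equation}\label{eq:T1}
 \langle E,T^{(1)}\rangle\ge(1-O(1/d))\rho-O(a\delta).
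\end{equation}

\emph{Pairing with $T^{(2)}$.} By \eqref{eq:R} and \eqref{eq:small},
\[
 \langle R,T^{(2)}\rangle=(1+O(\lambda))\,a\delta/\sqrt k .
\]
To treat $p_*$, divide with remainder:
\[
 p_*g_{k-1}=q+\kappa f,\qquad \deg q<k .
\]
The coefficients of $q$ and $f$ are $O(\rho)$. If $t$ is odd, then $p_*g_{k-1}$ and $\kappa$ both have parity $(-1)^k$, and so does $q$. For either parity of $t$, therefore, $q$ lies in the span of the $g_j$ with $j\in\JJ$. Lemma~\ref{lem:gale}(c) gives
\[
 \langle\kappa,q\rangle=\delta^2\,\frac{q(\sqrt d)}{\sqrt D}=O(\rho\delta^2).
\]
Also $\langle\kappa,\kappa f\rangle=O(\rho\delta^2)$. Thus $\langle p_*,T^{(2)}\rangle=O(\rho\delta)$, and for small $\lambda$
\begin{equation}\label{eq:T2}
 \langle E,T^{(2)}\rangle\ge\frac{a\delta}{2\sqrt k}-O(\rho\delta).
\end{equation}

Take $T=T^{(1)}+C_0T^{(2)}$, where $C_0$ is a large constant depending only on $k$. Since $\delta\to0$ as $d\to\infty$, the bounds \eqref{eq:T1} and \eqref{eq:T2} give (b).
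\end{proof}

\subsection{The rank contradiction}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Place each point of $Y$ in $Y_1$ or in $Y_2$, independently and with equal probabilities. An ordered pair of distinct points falls in $Y_1\times Y_2$ with probability $1/4$. By Lemma~\ref{lem:test}(b), some partition satisfies
\[
 \sum_{x\in Y_1,\ y\in Y_2}E_{xy}T_{xy}\ge\frac{n^2\sigma}8 .
\]
The block $Y_1\times Y_2$ contains no diagonal entries.

By \eqref{eq:E}, Lemma~\ref{lem:test}(a) and Cauchy--Schwarz, each row or column contributes $O(n\sigma)$ to $\sum|E_{xy}T_{xy}|$. Hence there is $\theta>0$, depending only on $k$, such that deleting any $\theta n$ rows and any $\theta n$ columns leaves a sum of at least $n^2\sigma/16$.

Apply Lemma~\ref{lem:rounding} to the block $Y_1\times Y_2$, with $L=k+1$ and $w=\theta n$. Here $m\asymp d\log d$, and $|z_i|\le d^L$ by \eqref{eq:approx}. Hypotheses (i) and (ii) follow from \eqref{eq:E} once $\lambda$ is small, because
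\[
 \sigma^2=O(\eta^2)=O(\lambda^2/m).
\]
We obtain submatrices $E'$ of $E$ and $T'$ of $T$, on the same rows and columns, with
\[
 \rank E'<m+d+1\le2m,\qquad \sum_{x,y}E'_{xy}T'_{xy}\ge\frac{n^2\sigma}{16}.
\]

The sum of the singular values of $E'$ is at most $\sqrt{2m}\,\|E'\|_{\mathrm F}$, and $\|E'\|_{\mathrm F}=O(n\sigma)$ by \eqref{eq:E}. Therefore
\[
 \frac{n^2\sigma}{16}\le\sqrt{2m}\,\|E'\|_{\mathrm F}\,\|T'\|_{\op}
 =O\bigl(\sqrt m\;n\sigma\,\|T\|_{\op}\bigr).
\]
Cancel $\sigma>0$ and use Lemma~\ref{lem:test}(c):
\[
 1=O\Bigl(\frac{\sqrt m}d+\sqrt{\frac{mc}{d^{k-1}}}\Bigr).
\]
The first term tends to zero. The second is $O(\sqrt\lambda)$, since $c\le\lambda d^{k-2}/\log d$. For small $\lambda$ this is a contradiction.
\end{proof}

\section{The gap above the Fisher bound}\label{sec:proof}

Fix $\lambda$ and $\eta$ as in Proposition~\ref{prop:criterion}, and recall that $r=\lfloor k/2\rfloor\ge2$.

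\begin{lemma}[Approximating the zeros]\label{lem:dirichlet}
Suppose that $t$ is odd or $t\in\{8,10\}$. For large $d$ there are $a,b,z_i$ satisfying \eqref{eq:approx}, with $b=0$ if $t$ is odd, and with
\[
 a=O\bigl((d\log d)^{(r-1)/2}\bigr).
\]
\end{lemma}

\begin{proof}
Exactly $r$ of the numbers $\beta_i$ in Lemma~\ref{lem:zeros} are positive. The largest, $\beta_k$, tends to a positive limit. Choose an integer $M$, depending only on $k$, with $M\ge\beta_k$.

Apply Dirichlet's simultaneous approximation theorem to the $r-1$ numbers $M\beta_i/\beta_k$ with $0<\beta_i<\beta_k$. It gives an integer $v$ with
\[
 1\le v\le\lceil2/\eta\rceil^{r-1}
\]
such that each $vM\beta_i/\beta_k$ is within $\eta/2$ of an integer. Put $a=vM/\beta_k$. Then $1\le a=O(\eta^{-(r-1)})$, and $a\beta_k$ is an integer. By symmetry, every $a\beta_i$ is within $\eta/2$ of an integer $z_i$.

For odd $t$ we have $\alpha_i=\beta_i$, and we take $b=0$. For $t\in\{8,10\}$ we have $r=2$, and we take $b=ad^{-1/2}$. Lemma~\ref{lem:zeros} then gives
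\[
 |a\alpha_i+b-a\beta_i|=O(ad^{-3/2})=O(\eta^{-1}d^{-3/2})=o(\eta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the Bannai--Damerell theorem, the excess $e$ of $X$ is at least $1$. After decreasing $\gamma_t$, we may therefore assume that $d$ is large.

If $t$ is odd and $X$ is not antipodal, Lemma~\ref{lem:antipodal} gives $e\gtrsim d^{k/2}$, which is stronger than \eqref{eq:main}. In every other case $X$ gives a reduced design of corank $c$, with $1\le c\le e$. Proposition~\ref{prop:criterion} and Lemma~\ref{lem:dirichlet} yield
\[
 c\gtrsim\min\left\{\frac{d^{(k-r+1)/2}}{(\log d)^{(r-1)/2}},\ \frac{d^{k-r}}{(\log d)^{r}},\ \frac{d^{k-2}}{\log d}\right\}.
\]
For $k\ge4$ we have $2\le k-r\le k-2$, so $(k-r+1)/2$ is strictly the smallest of the three exponents of $d$. The first term is thus the minimum for large $d$, and \eqref{eq:main} follows.
\end{proof}

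\section{Limits of the method and open problems}\label{sec:further}

Three questions remain.

First, is the gap superlinear at every even strength $t\ge12$? Proposition~\ref{prop:criterion} holds there. However, the zeros of $\kappa$ are symmetric only up to $O(d^{-3/2})$, which is too coarse once $r\ge3$. Approximating all the zeros independently costs $a=O((d\log d)^{(k-2)/2})$, and \eqref{eq:criterion} then gives nothing superlinear.

Second, is there a superlinear gap for $t=6$, or for non-tight designs with $t=7$? For $k=3$ the test matrix is too weak, since the third term in \eqref{eq:criterion} would be only of order $d/\log d$.

Third, what is the true order of the smallest excess? The binding term in \eqref{eq:criterion} is $\lambda\sqrt D/a$. It comes from pairs of points whose Gale vectors are nearly parallel, as happens in the Kerdock designs. Theorem~\ref{thm:main} leaves open whether $|X|/F_t(d)$ stays bounded away from $1$ as $d\to\infty$.

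\end{document}
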